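\documentclass[12pt,a4paper,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Uni}{\mathrm U}
\newcommand{\Mat}{\mathrm M}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\opnorm}[1]{\lVert #1\rVert_{\mathrm{op}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\defect}{def}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{rem}[theorem]{Remark}

\title[A non-approximable group]{Anticommutation, doubling, and non-approximable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

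\begin{abstract}
De Chiffre, Glebsky, Lubotzky and Thom proved that some finitely presented groups cannot be approximated by the unitary groups $\Uni(n)$ in the Frobenius norm. We give a short proof of this theorem that uses only linear algebra. The group has ten generators and thirty relations, and the obstruction is a dimension count based on the parallelogram law. No cohomology, Property (T) or arithmetic is needed. The argument also gives a finitely presented solvable example, and shows that Frobenius-approximation is preserved neither by central quotients nor by semidirect products with $\ZZ$.
\end{abstract}

\maketitle

\section{Introduction}

A group is approximated by a family of metric groups if its multiplication table can be imitated in them with arbitrarily small error, while its non-trivial elements stay away from the identity. For the unitary groups $\Uni(n)$, the notion depends on the choice of a norm. The normalized Hilbert--Schmidt norm leads to hyperlinear groups, the operator norm to MF groups, and the unnormalized Hilbert--Schmidt norm, or Frobenius norm, to \emph{Frobenius-approximated} groups. The purpose of this paper is to give an elementary proof of the main result of \cite{DGLT}.

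\begin{theorem}[De Chiffre--Glebsky--Lubotzky--Thom]\label{main}
There is a finitely presented group that is not Frobenius-approximated.
\end{theorem}

The proof in \cite{DGLT} shows that vanishing of second cohomology with unitary coefficients implies Frobenius-stability. It obtains the vanishing from Garland's method, and then uses the congruence subgroup property and an argument of Deligne to find a stable group that is not residually finite. This approach was extended to the Schatten $p$-norms in \cite{LO,BDL} and to lattices in real Lie groups in \cite{BLSW}. More recently, Fournier-Facio showed in the appendix to \cite{SS} that the Brin--Thompson groups $nV$, for large $n$, are not approximated in any Schatten norm. That result builds on Property (T) for these groups and on the recent constructions of non-hyperlinear and non-MF groups.

Our example is the group $\Gamma$ with generating set
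\[S=\{x_1,\dots,x_4,\ y_1,\dots,y_4,\ t,\ z\}\]
and relations
\begin{align}
z^2&=1,\qquad zs=sz &&(s\in S\setminus\{z\}),\label{R1}\\
x_iy_j&=z^{\delta_{ij}}y_jx_i &&(1\le i,j\le 4),\label{R2}\\
ty_jt^{-1}&=y_j^2 &&(1\le j\le 4),\label{R3}
\end{align}
where $\delta_{ij}$ is the Kronecker symbol. A representation by $6\times6$ matrices, taken modulo a central subgroup, shows that $z\neq1$ in $\Gamma$. Theorem~\ref{main} therefore follows from the next statement, in which $\norm{\cdot}$ is the Frobenius norm and $\defect(\ph)$ is the largest error in a defining relation.

\begin{theorem}\label{main2}
For every $n$ and every map $\ph\colon S\to\Uni(n)$ with $\defect(\ph)<10^{-4}$, we have $\norm{\ph(z)-1_n}\le\defect(\ph)$.
\end{theorem}

The idea is to compare two rates of growth. Suppose that the relations hold up to $\eps$ in $\Uni(n)$, with $z$ acting as $-1$. Conjugation by $1,t,\dots,t^{L-1}$ produces $4L$ almost anticommuting pairs, whose total error is $O(2^L\eps)$. As soon as $2^{4L}\ge4n^2$, a dimension count forces this error to be at least $\sqrt n$. This happens when $2^L$ is of order $\sqrt n$. The dimension then cancels, and $\eps$ is bounded from below.

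Several ingredients come from earlier work. The group $\Gamma$ is a variant, with four pairs $(x_i,y_i)$ instead of one, of the group for which Slofstra and Vidick \cite[Section 3]{SV} proved a polynomial lower bound on the hyperlinear profile. The passage to the $(-1)$-eigenspace of a central involution is standard; see \cite[Section 2]{SV} and \cite{BDL}. The scheme of producing many almost anticommuting unitaries at low cost and then bounding the dimension is due to Slofstra \cite{Slofstra}, and Douglas and Mghirbi \cite{DM} developed it for amenable groups. Slofstra's bound, combined with the passage to the $(-1)$-eigenspace, would also yield Theorem~\ref{main}. However, it depends on the quantitative Higman embedding theorem of Birget--Ol'shanskii--Rips--Sapir and on the stability theorem of Gowers--Hatami. Our Lemma~\ref{count} replaces the latter. It is an elementary form of the lower bound for serial quantum encodings \cite{ANTV,Nayak}. Because it needs only a \emph{triangular} set of commutation relations, which \eqref{R3} supplies directly, no embedding theorem is needed either.

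The same example answers three questions raised in the introduction of \cite{DGLT}. We know of no earlier answers to them.

\begin{cor}\label{solv}
There is a finitely presented solvable group that is not Frobenius-approximated. The class of Frobenius-approximated groups is not closed under central quotients, nor under semidirect products with~$\ZZ$.
\end{cor}

The proofs of Theorems~\ref{main} and~\ref{main2} rely on no outside result. We neither use nor reprove the cohomological stability criterion of \cite{DGLT}, and we say nothing about the particular groups considered there.

\subsection{Notation}
Throughout, $\norm{A}=\Tr(A^*A)^{1/2}$. This norm makes $\Mat_n(\mathbb C)$ a Hilbert space of dimension $n^2$, in which every unitary has norm $\sqrt n$. We have $\norm{A^*}=\norm A$ and $\norm{ABC}\le\opnorm A\norm B\opnorm C$, and multiplication by a unitary on either side is an isometry. In particular, replacing one factor $U$ in a product of unitaries by a unitary $V$ moves the product by $\norm{U-V}$. We put $\sigma_{ij}=(-1)^{\delta_{ij}}$.

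\subsection{Asymptotic homomorphisms}
A map $\ph\colon S\to\Uni(n)$ extends to the free group on $S$. Its \emph{defect} $\defect(\ph)$ is the maximum of $\norm{\ph(u)-\ph(v)}$ over the relations $u=v$ in \eqref{R1}--\eqref{R3}.

\begin{defi}
Let $H$ be a countable group. A sequence of maps $\ph_n\colon H\to\Uni(k_n)$ is an \emph{asymptotic homomorphism} if
\[\norm{\ph_n(gh)-\ph_n(g)\ph_n(h)}\to0\qquad\text{for all }g,h\in H.\]
The group $H$ is \emph{Frobenius-approximated} if it has an asymptotic homomorphism with $\liminf_n\norm{\ph_n(g)-1_{k_n}}>0$ for all $g\neq1$.
\end{defi}

One may also take the limits along an ultrafilter, or define asymptotic homomorphisms of $\Gamma$ as maps on $S$ whose defect tends to zero, as in \cite{DGLT}. Theorem~\ref{main2} applies to all these formulations alike.

\section{Almost anticommuting unitaries}

This section shows that \eqref{R2} and \eqref{R3} have no good approximate solutions with $z=-1$, in any dimension.

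\subsection{A dimension count}
Note that the following lemma involves neither the pairs $(X_i,Y_j)$ with $i>j$, nor any relation among the $X_i$ or among the $Y_j$.

\begin{lemma}\label{count}
Let $X_1,\dots,X_d,Y_1,\dots,Y_d\in\Uni(n)$, and put $\eta_{ij}=\norm{X_iY_j-\sigma_{ij}Y_jX_i}$. If $2^d\ge4n^2$, then
\[\sum_{1\le i\le j\le d}\eta_{ij}\ge\sqrt n.\]
\end{lemma}

\begin{proof}
For $1\le j\le d$ and $e\in\{0,1\}$, define a linear operator on $\Mat_n(\mathbb C)$ by
\[E_{j,e}(A)=\tfrac12X_j^{-e}\bigl(A+(-1)^eY_j^*AY_j\bigr).\]
The parallelogram law gives
\begin{equation}\label{par}
\norm{E_{j,0}(A)}^2+\norm{E_{j,1}(A)}^2=\norm A^2,
\end{equation}
so each $E_{j,e}$ is a contraction. For $a\in\{0,1\}^d$, put $E_a=E_{1,a_1}\cdots E_{d,a_d}$. Applying \eqref{par} for $j=1,\dots,d$ in turn, we get $\sum_a\norm{E_a(A)}^2=\norm A^2$. Summing over an orthonormal basis of $\Mat_n(\mathbb C)$ yields $\sum_a\Tr(E_a^*E_a)=n^2$. Hence we can fix $a$ such that
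\[\opnorm{E_a}^2\le\Tr(E_a^*E_a)\le 2^{-d}n^2\le\tfrac14.\]

Let $U_0=1_n$ and $U_j=X_j^{a_j}U_{j-1}$. The operator $E_{j,a_j}$ approximately removes the leftmost factor of $U_j=X_j^{a_j}\cdots X_1^{a_1}$. Indeed,
\[\norm{E_{j,a_j}(U_j)-U_{j-1}}=\tfrac12\norm{U_jY_j-(-1)^{a_j}Y_jU_j}\le\tfrac12\sum_{i\le j}\eta_{ij},\]
where the inequality follows by moving $Y_j$ past the factors of $U_j$ one at a time. Since the $E_{j,e}$ are contractions, these errors add up to
\[\norm{E_a(U_d)-1_n}\le\tfrac12\sum_{i\le j}\eta_{ij},\]
the sum now being over both indices. On the other hand, $\norm{1_n}=\sqrt n$ and $\norm{E_a(U_d)}\le\frac12\sqrt n$, so the left-hand side is at least $\frac12\sqrt n$.
\end{proof}

\subsection{Doubling}
We now use \eqref{R3} to turn four pairs into arbitrarily many.

\begin{prop}\label{gap}
Let $n\ge1$, and let $X_1,\dots,X_4,Y_1,\dots,Y_4,T\in\Uni(n)$ satisfy
\[\norm{X_iY_j-\sigma_{ij}Y_jX_i}\le\eps,\qquad\norm{TY_jT^{-1}-Y_j^2}\le\eps\qquad(1\le i,j\le4).\]
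Then $\eps\ge1/300$.
\end{prop}

\begin{proof}
Fix $i$ and $j$ for the moment, and write $X=X_i$ and $B_m=T^mY_jT^{-m}$. Put
\[c_0=\norm{XB_0-\sigma_{ij}B_0X},\qquad c_m=\norm{XB_m-B_mX}\quad(m\ge1).\]
For either sign $\sigma$, we have
\[XB_m^2-B_m^2X=(XB_m-\sigma B_mX)B_m+\sigma B_m(XB_m-\sigma B_mX).\]
As $\norm{B_{m+1}-B_m^2}\le\eps$, it follows that $c_{m+1}\le2c_m+2\eps$ for all $m\ge0$. Since $c_0\le\eps$, induction gives
\begin{equation}\label{cost}
c_m\le(3\cdot2^m-2)\eps.
\end{equation}

Choose the integer $L\ge1$ with $\sqrt{2n}\le2^L<2\sqrt{2n}$, and let $d=4L$, so that $2^d\ge4n^2$. Extend the given unitaries to $d$ pairs by
\[X_{4l+i}=T^lX_iT^{-l},\qquad Y_{4l+i}=T^lY_iT^{-l}\qquad(0\le l<L,\ 1\le i\le4).\]
If $4l+i\le4m+j$, then $l\le m$, and conjugation by $T^{-l}$ identifies $\eta_{4l+i,\,4m+j}$ with the number $c_{m-l}$ belonging to $(i,j)$. Thus Lemma~\ref{count} and \eqref{cost} give
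\[\sqrt n\le16\sum_{0\le l\le m<L}3\cdot2^{m-l}\eps\le96\cdot2^L\eps\le300\sqrt n\,\eps.\qedhere\]
\end{proof}

\section{Proofs of the main results}

\subsection{The central involution is asymptotically trivial}
It remains to reduce Theorem~\ref{main2} to the case $\ph(z)=-1$.

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\eps=\defect(\ph)<10^{-4}$. Diagonalize $\ph(z)$ and replace each eigenvalue $\lambda$ by a nearest point of $\{1,-1\}$. This moves $\lambda$ by at most $|\lambda-1||\lambda+1|=|\lambda^2-1|$. We obtain a unitary $J$ with $J^2=1_n$ and
\[\norm{\ph(z)-J}\le\norm{\ph(z)^2-1_n}\le\eps.\]
It suffices to show that $J=1_n$.

Let $s\in S\setminus\{z\}$ and $U=\ph(s)$. By \eqref{R1}, we have $\norm{JU-UJ}\le3\eps$. The matrix $A=\frac12(U+JUJ)$ therefore satisfies $\norm{A-U}\le\frac32\eps$. It also commutes with $J$, and $\opnorm A\le1$. Polar decomposition on each eigenspace of $J$ gives $A=V|A|$ with a unitary $V$ that commutes with $J$. Since $|\mu-1|\le|\mu^2-1|$ for $\mu\ge0$,
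\[\norm{A-V}=\norm{\,|A|-1_n}\le\norm{A^*A-U^*U}\le2\norm{A-U}\le3\eps.\]
Hence $\norm{V-U}\le5\eps$. Put $\psi(s)=V$, and let $\psi(z)=J$.

Each relation in \eqref{R2} and \eqref{R3} has at most five letters, so $\psi$ satisfies it up to $\eps+5\cdot5\eps=26\eps$. Suppose that $J\neq1_n$. The $(-1)$-eigenspace of $J$ is then non-zero and invariant under $\psi(S)$, and restricting to it does not increase the errors. Proposition~\ref{gap} gives $26\eps\ge1/300$, which contradicts $\eps<10^{-4}$.
\end{proof}

\begin{cor}\label{image}
Let $\rho\colon\Gamma\to H$ be a homomorphism to a countable group with $\rho(z)\ne1$. Then $H$ is not Frobenius-approximated.
\end{cor}

\begin{proof}
Let $\ph_n$ be an asymptotic homomorphism of $H$, and let $\psi_n$ be the restriction of $\ph_n\circ\rho$ to $S$. Asymptotic multiplicativity gives $\norm{\psi_n(w)-\ph_n(\rho(w))}\to0$ for every word $w$, so $\defect(\psi_n)\to0$. By Theorem~\ref{main2}, $\norm{\ph_n(\rho(z))-1_{k_n}}\to0$.
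\end{proof}

\subsection{The central involution is non-trivial}
Let $G$ be the group of upper triangular matrices in $\mathrm{GL}_6(\ZZ[1/2])$ whose first and last diagonal entries are $1$. Write $e_{ij}$ for the matrix units. The element $\zeta=1+e_{16}$ is central in $G$ and has infinite order.

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the assignment
\[x_i\mapsto1+e_{1,i+1},\qquad y_j\mapsto1+e_{j+1,6},\qquad z\mapsto\zeta,\]
\[t\mapsto\tau:=\diag(1,2,2,2,2,1).\]
Relation \eqref{R2} holds because $e_{1,i+1}e_{j+1,6}=\delta_{ij}e_{16}$ and $e_{j+1,6}e_{1,i+1}=0$. Relation \eqref{R3} holds because both sides map to $1+2e_{j+1,6}$. We therefore get a homomorphism
\[\rho\colon\Gamma\to G/\langle\zeta^2\rangle\qquad\text{with}\qquad\rho(z)\neq1.\]
In particular $z\ne1$ in $\Gamma$. By Corollary~\ref{image}, applied to the identity map, the finitely presented group $\Gamma$ is not Frobenius-approximated.
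\end{proof}

\subsection{Solvable examples and other norms}
For Corollary~\ref{solv} we quote two classical facts. First, for a prime $p$ and $m\ge4$, the group of upper triangular matrices in $\mathrm{GL}_m(\ZZ[1/p])$ with first and last diagonal entries $1$ is finitely presented \cite{AB}. Second, finitely generated nilpotent groups are residually finite \cite{Hirsch}.

\begin{proof}[Proof of Corollary~\ref{solv}]
The group $G/\langle\zeta^2\rangle$ is solvable and finitely presented. By Corollary~\ref{image}, it is not Frobenius-approximated.

Next, a group $H=\{h_1,h_2,\dots\}$ whose finitely generated subgroups are residually finite is Frobenius-approximated. To see this, choose a finite quotient of $\langle h_1,\dots,h_n\rangle$ in which the non-trivial elements among $h_1,\dots,h_n$ survive. Let $\ph_n$ be given on this subgroup by the regular representation of the quotient, and extend it arbitrarily to $H$.

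Reduction modulo odd integers shows that $G$ is residually finite. So $G$ is Frobenius-approximated, while its central quotient $G/\langle\zeta^2\rangle$ is not. Finally, let $N\le G/\langle\zeta^2\rangle$ be the image of the unitriangular matrices. It is countable and nilpotent, hence Frobenius-approximated. The subgroup $N\rtimes\langle\tau\rangle\cong N\rtimes\ZZ$ contains $\rho(\Gamma)$, so it is not Frobenius-approximated.
\end{proof}

\begin{rem}
The same argument gives a finitely presented group that is not approximated in the Schatten $p$-norm, for any given $1\le p<\infty$; compare \cite{LO,BDL}. Put $q=\max(p,2)$, and use $k\ge2q$ pairs $(x_i,y_i)$ instead of four. An error $\eps$ in the $p$-norm is at most $n^{1/2-1/q}\eps$ in the Frobenius norm. In the proof of Proposition~\ref{gap}, choose $L$ with $(2n)^{2/k}\le2^L<2(2n)^{2/k}$ and let $d=kL$. This gives
\[\sqrt n\le6k^2\,2^L\,n^{1/2-1/q}\eps\le24k^2\sqrt n\,\eps,\]
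so $\eps\ge1/(24k^2)$. The reduction to $\ph(z)=-1$ is valid verbatim in the $p$-norm, and matrices of size $k+2$ show that $z\ne1$.
\end{rem}

\begin{rem}
Theorem~\ref{main2} has no analogue for the operator norm or the normalized Hilbert--Schmidt norm. Indeed, $z$ survives in the amenable group $G/\langle\zeta^2\rangle$, and amenable groups are hyperlinear and, by \cite{TWW}, MF.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB}
H.~Abels and K.~S.~Brown, \emph{Finiteness properties of solvable $S$-arithmetic groups: an example}, J. Pure Appl. Algebra \textbf{44} (1987), 77--83.

\bibitem{ANTV}
A.~Ambainis, A.~Nayak, A.~Ta-Shma and U.~Vazirani, \emph{Dense quantum coding and a lower bound for 1-way quantum automata}, arXiv:quant-ph/9804043.

\bibitem{BDL}
B.~Bachner, A.~Dogon and A.~Lubotzky, \emph{On $L^1$-approximation of groups}, arXiv:2508.17392.

\bibitem{BLSW}
U.~Bader, A.~Lubotzky, R.~Sauer and S.~Weinberger, \emph{Stability and instability of lattices in semisimple groups}, J. Anal. Math. \textbf{151} (2023).

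\bibitem{DGLT}
M.~De Chiffre, L.~Glebsky, A.~Lubotzky and A.~Thom, \emph{Stability, cohomology vanishing, and nonapproximable groups}, Forum Math. Sigma \textbf{8} (2020), e18; arXiv:1711.10238.

\bibitem{DM}
S.~Douglas and N.~Mghirbi, \emph{Amenable groups with nearly exponential sofic profile, and quantum channels that need nearly linear memory}, arXiv:2610.04271.

\bibitem{Hirsch}
K.~A.~Hirsch, \emph{On infinite soluble groups (III)}, Proc. London Math. Soc. (2) \textbf{49} (1946), 184--194.

\bibitem{LO}
A.~Lubotzky and I.~Oppenheim, \emph{Non $p$-norm approximated groups}, arXiv:1807.06790.

\bibitem{Nayak}
A.~Nayak, \emph{Optimal lower bounds for quantum automata and random access codes}, arXiv:quant-ph/9904093.

\bibitem{SS}
R.~Sauer and E.~Schesler, \emph{Higher Brin--Thompson groups are Kazhdan}, with an appendix by F.~Fournier-Facio, arXiv:2610.09524.

\bibitem{Slofstra}
W.~Slofstra, \emph{A group with at least subexponential hyperlinear profile}, arXiv:1806.05267.

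\bibitem{SV}
W.~Slofstra and T.~Vidick, \emph{Entanglement in non-local games and the hyperlinear profile of groups}, arXiv:1711.10676.

\bibitem{TWW}
A.~Tikuisis, S.~White and W.~Winter, \emph{Quasidiagonality of nuclear $C^*$-algebras}, Ann. of Math. (2) \textbf{185} (2017), 229--284.

\end{thebibliography}

\end{document}
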